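\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{block}[thm]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nd}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sw}{\mathbf{sw}^0_M(\sigma_{\mathrm{can}})}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of Sigur\dh sson's theorem\\
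on Newton nondegenerate surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The link of a normal surface singularity does not usually determine its
geometric genus. For a Newton nondegenerate hypersurface with a rational
homology sphere link, Sigur\dh sson showed that the geometric genus equals both
the bound given by an explicit computation sequence and the normalized
Seiberg--Witten invariant of the link. He obtained the Poincar\'e series of the
Newton filtration and part of the spectrum from similar sequences. We give a
shorter proof of all these statements, using a triangulation of the Newton
diagram. The three sequences are handled by one lattice point count in general
position. The Seiberg--Witten invariant becomes a signed count of
configurations of lattice lines, and two involutions cancel all of them except
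one for each positive lattice point under the diagram. No classification of
polygons or of Newton diagrams is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This note contains a new proof of the main result of Sigur\dh sson's thesis
\cite[Theorem 2.12.1]{Sig}, which is Theorem~\ref{thm:main} below.

\subsection{Content}

Section~\ref{s:general} collects general facts and states the theorem.
Section~\ref{s:newton} describes Oka's graph and triangulates the Newton
diagram. Section~\ref{s:affine} contains the plane geometry that we need. In
Section~\ref{s:seq} we construct the pieces from which all three computation
sequences are made, and in Section~\ref{s:pg} we assemble them.
Section~\ref{s:SW} computes the Seiberg--Witten invariant. It can be read
directly after Subsection~\ref{ss:frames}.

\subsection{Acknowledgement of sources}

Besides textbook material, we quote four results: Propositions
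\ref{prop:laufer}, \ref{prop:sw}, \ref{prop:saito} and \ref{prop:oka}. They
also serve as background in \cite{Sig}. Nothing proved in \cite{Sig} is
assumed.

Several ideas are borrowed. Sequences that follow a line in the space of
cycles, and their comparison with lattice points in dilated faces, come from
N\'emethi and Sigur\dh sson \cite{NS,Sig}. Lemmas \ref{lem:x} and \ref{lem:P}
occur in \cite{Sig} and are reproved here, and Proposition~\ref{prop:count} is
a general position version of the count in \cite[\S4.2]{Sig}. Removing boundary
cases by a generic translation is the method of Beck and Sottile \cite{BS}.
The division of a diagram into a centre and arms is due to Braun and N\'emethi
\cite{BN}. Lattice lines along an arm, and their good points, appear in
\cite[\S7.3]{Sig}. What we add is described in \ref{bl:outline}.

\subsection{Notation}

We write $\N=\Z_{\geq0}$ and $\one=(1,1,1)$. The symbols $x_1,x_2,x_3$ denote
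the coordinates on $\R^3$ as well as on $\C^3$. A \emph{lattice line} or
\emph{lattice plane} is an affine line or plane spanned by points of $\Z^3$.
The coefficient of $t^d$ in a power series $S$ is $[t^d]S$; it is zero for
$d<0$. Inequalities, maxima and roundings of cycles are taken coefficientwise.

\section{General theory and statement of results}\label{s:general}

Throughout, $(X,0)=\{f=0\}\subset(\C^3,0)$ is an isolated singularity whose
link $M$ is a rational homology sphere.

\subsection{Resolutions and the geometric genus}

\begin{block}\label{bl:res}
The exceptional curves $E_v$, $v\in\V$, of a good resolution are rational, and
their dual graph is a tree. Let $\delta_v$ be the degree of $v$. The
\emph{nodes} are the vertices with $\delta_v\geq3$; they form the set $\Nd$.
Let $L$ be the lattice of cycles $Z=\sum_v m_v(Z)E_v$, and put $E=\sum_vE_v$.
The anticanonical cycle $Z_K\in L$ is determined by
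\begin{equation}\label{eq:adj}
 (Z_K-E,E_v)=2-\delta_v\qquad(v\in\V).
\end{equation}
The intersection form is negative definite. Hence a cycle $Z$ with
$(Z,E_v)\leq0$ for all $v$ in its support is effective. If $Z\neq0$ and the
inequality holds for all $v$, then all coefficients of $Z$ are positive.

For $Z\in L$, let $h_Z$ be the codimension in $\O_{X,0}$ of the ideal of germs
that vanish to order at least $m_v(Z)$ along each $E_v$. It is a nondecreasing
function of $Z$, with $h_0=0$ and $h_E=1$. As $X$ is Gorenstein, Laufer's
formula for the geometric genus takes the following form.
\end{block}

\begin{prop}[Laufer {\cite[Theorem 3.4]{Lau}}]\label{prop:laufer}
On every good resolution, $p_g=h_{Z_K}$.\qed
\end{prop}

\subsection{The Seiberg--Witten invariant conjecture}

The coefficients of the zeta function and of the counting function of the graph
are
\begin{equation}\label{eq:z}
 z_l=\prod_{v\in\V}\,[t^{-(l,E_v)}](1-t)^{\delta_v-2},\qquad
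 q_Z=\sum_{l\in L,\ l\not\geq Z}z_l\qquad(l,Z\in L).
\end{equation}
The sum has finitely many nonzero terms. Let $\sw$ be the Seiberg--Witten
invariant of the canonical spin$^{\mathrm c}$ structure. We use the sign
convention of \cite{Sig}, which is opposite to that of \cite{Nem,LNN}.

\begin{prop}[N\'emethi \cite{Nem}; L\'aszl\'o, Nagy and N\'emethi \cite{LNN}]
\label{prop:sw}
For every negative definite tree of rational curves with $Z_K\in L$,
\[
 q_{Z_K}=\sw-\frac{Z_K^2+|\V|}{8}.
\]
\end{prop}

Indeed, the right side is the periodic constant of $\sum_{l\in L}z_lt^l$ by
\cite[Theorem A]{Nem}, and this constant is $q_{Z_K}$ by \cite[\S4]{LNN}. Note
that $Z_K^2+|\V|$ is unchanged by blowing up.

\begin{block}
N\'emethi and Nicolaescu \cite{NN} conjectured that this number equals $p_g$
for Gorenstein singularities, extending a conjecture of Neumann and Wahl
\cite{NW}. The equality fails for some superisolated hypersurfaces \cite{LMN}.
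The Newton nondegenerate case was settled in \cite[\S7]{Sig}, and we know of no
other proof in that generality. Nondegenerate suspensions are studied further
in \cite{Sig2}.
\end{block}

\subsection{Computation sequences}

\begin{definition}
A \emph{sequence} from $Z_0$ to $Z_k$ consists of cycles with
$Z_{i+1}=Z_i+E_{v(i)}$ for $0\leq i<k$. The \emph{degree} and the \emph{cost}
of step $i$ are
\[
 d_i=-(Z_i,E_{v(i)}),\qquad c_i=\max\{0,d_i+1\},
\]
and the cost of the sequence is $\sum_ic_i$. If $Z_0=0$, we call it a
\emph{computation sequence} for $Z_k$. Its \emph{continuation to infinity} is
defined by $v(i+k)=v(i)$. To \emph{truncate} a sequence by a cycle $B$ is to
replace each $Z_i$ by $\max\{Z_i,B\}$ and delete repetitions.
\end{definition}

\begin{lemma}\label{lem:cost}
\begin{enumerate}[(i)]
\item A sequence from $Z$ to $Z'$ costs at least $h_{Z'}-h_Z$.
\item A step that survives a truncation keeps its vertex $v(i)$ and its
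coefficient $m_{v(i)}(Z_i)$, and its cost does not increase.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The quotient of the ideals of $Z_i$ and $Z_{i+1}$ embeds in
$H^0(\O_{E_{v(i)}}(-Z_i))$, which has dimension $c_i$.
(ii) The step survives exactly when $m_{v(i)}(Z_i)\geq m_{v(i)}(B)$. The other
coefficients of $Z_i$ can only grow.
\end{proof}

The next lemma is an instance of Laufer's algorithm \cite{Lau}.

\begin{lemma}\label{lem:x}
Among the cycles $Z'$ that agree with $Z_K-E$ at the nodes and satisfy
$(Z',E_v)\leq0$ for all $v\notin\Nd$ there is a least one, denoted by
$x(Z_K-E)$. It is reached from $Z_K-E$, at cost zero, by repeatedly adding to
the current cycle $Z$ any $E_v$ with $v\notin\Nd$ and $(Z,E_v)>0$.
\end{lemma}
\begin{proof}
Such cycles $Z'$ exist because the intersection form on $\V\setminus\Nd$ is
nondegenerate. Each satisfies $Z'\geq Z_K-E$, by \eqref{eq:adj} and
\ref{bl:res} applied to the difference. If $Z\leq Z'$, $v\notin\Nd$ and
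$(Z,E_v)>0$, then $(Z'-Z,E_v)<0$, so $Z+E_v\leq Z'$. Thus the process stays
below every $Z'$ and stops at one of them.
\end{proof}

\subsection{Statement of results}

Oka's graph, the cycles $\wt(g)=\sum_v\wt_v(g)E_v$, the Poincar\'e series
$P^\A_X$, its polynomial part and the partial spectrum $\Sp_{\leq0}(f,0)$ are
recalled in Section~\ref{s:newton}.

\begin{thm}[Sigur\dh sson \cite{Sig}]\label{thm:main}
Let $f\in\O_{\C^3,0}$ have Newton nondegenerate principal part and define an
isolated singularity whose link is a rational homology sphere. In parts II and
III, let $f$ be convenient and let $G$ be the graph given by Oka's algorithm.
\begin{enumerate}[\bf I.]
\item On the minimal good resolution graph there is a computation sequence for
$Z_K$ with
\[
 p_g=\sum_{i=0}^{k-1}c_i=\sw-\frac{Z_K^2+|\V|}{8}.
\]
\item On $G$ there is a computation sequence for $\wt(f)$ whose continuation to
infinity satisfies
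\[
 P^\A_X(t)=\sum_{i=0}^\infty c_it^{r_i},\qquad
 r_i=\frac{m_{v(i)}(Z_i)}{\wt_{v(i)}(f)}.
\]
Moreover, $\Sp_{\leq0}(f,0)=P_X^{\A,\mathrm{pol}}(t^{-1})$.
\item On $G$ there is a computation sequence for $\max\{0,x(Z_K-E)\}$ with
\[
 \Sp_{\leq0}(f,0)=\sum_{i=0}^{k-1}c_it^{r_i-1},\qquad
 r_i=\frac{m_{v(i)}(Z_i)+\wt_{v(i)}(x_1x_2x_3)}{\wt_{v(i)}(f)}.
\]
\end{enumerate}
The sequences are given by explicit rules. The first uses only the minimal
graph. The other two use only $G$ and the cycle $\wt(x_1x_2x_3)$.
\end{thm}

\begin{rem}
We have corrected three slips in the printed statement in \cite{Sig}. The sum
in I ends at $k-1$. The exponent in II has a denominator, as it does in
\cite[\S6.2]{Sig}. The exponent in III is shifted by $1$, since the spectrum is
normalized to lie in $(-1,2)$.

In \cite{Sig}, the sequence in III ends at $x(Z_K-E)$. This presupposes that
the cycle is effective, and then the two statements agree. Ours also covers
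germs such as $x_1^2+x_2^3+x_3^5$, for which it is not.
\end{rem}

\begin{block}\label{bl:outline}
The first equality in I goes back to \cite{NS}, and was extended to Weil
divisors in toric varieties in \cite{NS2}. In \cite{Sig}, the cost of each step
is found by counting points in a polygon from which some edges have been
removed. This requires a classification of polygons and an analysis of the ties
in the ratio test. We break ties by moving away from, or towards, a fixed node.
This amounts to translating the lattice by a small generic vector, after which
no point lies on an edge. The polynomial part in II comes from the same count.
A lemma on blowing down replaces the theory of minimal diagrams.

The second equality in I is proved in \cite{Sig} one step of the sequence at a
time, with cases depending on the number of arms, the shape of the central face
and the position of the step. We compute $q_{Z_K}$ directly. Once the diagram is
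triangulated and coloured, it always consists of one central triangle and three
strips. One involution acts on the strips, and another at the centre.
\end{block}

\section{Newton diagrams and nondegeneracy}\label{s:newton}

\subsection{The diagram, the spectrum and the filtration}

\begin{block}\label{bl:diagram}
The Newton polyhedron $\Gamma_+$ is the convex hull of
$\supp(f)+\R^3_{\geq0}$, and the diagram $\Gamma$ is the union of its compact
faces. \emph{Nondegeneracy} means that, for each compact face of any dimension,
the part of $f$ supported on it defines a smooth subscheme of $(\C^*)^3$. The
germ is \emph{convenient} if $\Gamma$ meets all three axes \cite{Kou}.

If $\Gamma$ misses the $x_i$ axis, add $\gamma x_i^D$ to $f$, with $D$ large
and $\gamma$ generic. Finite determinacy shows that the singularity is
unchanged. Sard's theorem gives nondegeneracy on the faces through the new
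vertex, and the other compact faces are old ones. Part I depends only on
$(X,0)$, so \emph{from now on $f$ is convenient}.

Radial projection then maps $\Gamma$ homeomorphically onto the standard
$2$-simplex. The hypothesis on $M$ is equivalent to
\begin{equation}\label{eq:qhs}
 \Gamma\cap\Z^3_{>0}=\emptyset,
\end{equation}
see \cite{Sai} or \cite[\S2.3]{BN}. In other words, all lattice points of
$\Gamma$ lie on its boundary.

Below, \emph{face} means a two dimensional face of $\Gamma$. For a face $F$,
let $\nu_F$ be the linear form equal to $1$ on $F$. It has positive
coefficients and is at least $1$ on $\Gamma$. The \emph{Newton weight}
$\ell_f=\min_F\nu_F$ agrees with $\nu_F$ on the cone $\R_{\geq0}F$.

We normalize the spectral numbers $\alpha$ of $f$ to lie in $(-1,2)$, and write
$\Sp_{\leq0}(f,0)$ for the sum of $t^\alpha$ over those with $\alpha\leq0$,
counted with multiplicity.
\end{block}

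\begin{prop}[Merle and Teissier \cite{MT}; Saito \cite{Sai}]\label{prop:saito}
Let $\Pi=\{p\in\Z^3_{>0}\mid\ell_f(p)\leq1\}$. Then $p_g=|\Pi|$ and
$\Sp_{\leq0}(f,0)=\sum_{p\in\Pi}t^{\ell_f(p)-1}$.\qed
\end{prop}

\begin{block}
Let $\A(r)\subset\O_{\C^3,0}$ be the ideal of germs supported where
$\ell_f\geq r$, and let $\A_X(r)$ be its image in $\O_{X,0}$. Put
\[
 P^\A_X(t)=\sum_r\dim\Big(\A_X(r)\Big/\bigcup_{\rho>r}\A_X(\rho)\Big)\,t^r.
\]
A rational function of a root of $t$ is uniquely the sum of a polynomial in
that root and a rational function of negative degree. The first summand is its
\emph{polynomial part}, denoted by a superscript $\mathrm{pol}$.
\end{block}

\begin{lemma}\label{lem:P}
We have $P^\A_X(t)=(1-t)\sum_{p\in\N^3}t^{\ell_f(p)}$.
\end{lemma}
\begin{proof}
Each $\nu_F$ defines a monomial valuation with value $1$ on $f$, and $\A(r)$
consists of the germs on which all these valuations are at least $r$. Hence
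$(f)\cap\A(r)=f\A(r-1)$. The codimension of $\A_X(r)$ is therefore that of
$\A(r)$ minus that of $\A(r-1)$.
\end{proof}

\subsection{Oka's graph}

The lattice points on the boundary of a lattice polygon cut it into primitive
segments, which we call the \emph{sides} of the polygon.

\begin{prop}[Oka \cite{Oka}]\label{prop:oka}
Oka's algorithm gives the graph $G$ of a good resolution, together with
primitive integral linear forms $\ell_v$ on $\R^3$, with the following
properties.
\begin{enumerate}[(i)]
\item The nodes $n$ correspond to the faces $F_n$, and $\ell_n$ is a positive
multiple of $\nu_{F_n}$.
\item The rest of $G$ consists of one \emph{bamboo} $v_0,\dots,v_{s+1}$ for
each segment $e$ that is a side of a face. If $e\subset F_n\cap F_{n'}$, then
$v_0=n$ and $v_{s+1}=n'$. If $e\subset F_n\cap\{x_i=0\}$, then $v_0=n$,
$s\geq1$, and $v_{s+1}$ is an \emph{arrowhead} with $\ell_{v_{s+1}}=x_i$.
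Arrowheads are not vertices of $G$ and do not count towards $\delta_v$.
\item The forms on the bamboo of $e$ lie, in order, in the cone spanned by the
first and the last. Any two consecutive ones are a basis of the lattice of
integral forms that are constant on $e$.
\item For $v\in\V$ we have $E_v^2\,\ell_v+\sum_{u\sim v}\ell_u=0$, where $u$
runs over the neighbours of $v$, arrowheads included.
\item With $\wt_v(g)=\min_{\supp(g)}\ell_v$, we have
$Z_K-E=\wt(f)-\wt(x_1x_2x_3)$.\qed
\end{enumerate}
\end{prop}

For $v\in\V$, $n\in\Nd$ and $\xi\in\R^3$ we write
\[
 w_v=\wt_v(f),\qquad\nu_v=\ell_v/w_v,\qquad C_n=\R_{\geq0}F_n,\qquad
 \ell(\xi)=\sum_{v\in\V}\ell_v(\xi)E_v,
\]
and we set $w_u=0$ for an arrowhead $u$. Thus $\wt(x_1x_2x_3)=\ell(\one)$. If
$v$ lies on the bamboo of $e$, then $\ell_v$ equals $w_v$ on $e$.

\subsection{The anatomy of a triangulated diagram}

\begin{block}\label{bl:chord}
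Triangulate each face, using all its lattice points as vertices. This gives a
triangulation $\T$ of $\Gamma$, which we fix. For a triangle $T\subset F$ put
$\nu_T=\nu_F$. By \eqref{eq:qhs}, an interior edge $e$ of $\T$ projects to a
chord of the simplex. So the plane spanned by $e$ and the origin meets $\Gamma$
exactly in $e$, and separates the two pieces into which $e$ cuts $\Gamma$. For
a boundary edge, all of $\Gamma$ lies on one side of this plane.
\end{block}

\begin{lemma}\label{lem:root}
Let $o$ be a node and let $\eta$ lie in the interior of $C_o$. If $u,v\in\V$
are adjacent and $u$ is farther from $o$ than $v$, then
$\nu_u(\eta)>\nu_v(\eta)$.
\end{lemma}
\begin{proof}
Let $u,v$ lie on the bamboo of $e$, and let $n$ be its end nearest to $o$. By
Proposition~\ref{prop:oka}(iii), $\nu_v$ is a convex combination of $\nu_n$ and
$\nu_u$, different from $\nu_u$. So the nonzero form $\nu_u-\nu_v$ is a
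positive multiple of $\nu_u-\nu_n$. It therefore vanishes on $e$ and is
nonnegative on $F_n$. The face $F_o$ lies on the same side of $e$ as $F_n$, so
\ref{bl:chord} gives the claim.
\end{proof}

\begin{block}\label{bl:arms}
Give a vertex $a$ of $\T$ the unique \emph{colour} $i\in\Z/3$ with
$x_i(a)=0<x_{i+1}(a)$. The colours occupy three consecutive nonempty arcs of
$\partial\Gamma$. By Sperner's lemma there is a triangle $T_0$ with vertices
$a_1,a_2,a_3$ of colours $1,2,3$. We call it \emph{central}. The part of
$\Gamma$ beyond the side opposite to $a_i$, possibly empty, is \emph{arm} $i$.
We describe arm $3$. Statements about the others follow by permuting the
indices cyclically.

Only the colours $1$ and $2$ occur in arm $3$. An edge whose ends have the same
colour lies in a coordinate plane, hence in $\partial\Gamma$, and no triangle
has just one colour. So the arm is a strip of triangles $T_1,\dots,T_s$, with
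$s\geq0$. There are two-coloured edges $e_0=[a_1,a_2],e_1,\dots,e_s$ such that,
for $j\geq1$, the sides of $T_j$ are $e_{j-1}$, $e_j$ and a one-coloured
boundary edge. The last edge $e_s$ is the boundary edge with colours $1$ and
$2$. It lies in $\{x_1=0\}$, and $x_2$ is not constant on it. When discussing
this arm, we write $\nu_j=\nu_{T_j}$.
\end{block}

\begin{lemma}\label{lem:mono}
If $x_1(p),x_2(p)\geq0\geq x_3(p)$, then
$\nu_0(p)\leq\nu_1(p)\leq\dots\leq\nu_s(p)$.
\end{lemma}
\begin{proof}
Suppose that $\phi=\nu_j-\nu_{j-1}=\sum_i\phi_ix_i$ is nonzero. It vanishes at
the ends $(0,\alpha_2,\alpha_3)$ and $(\beta_1,0,\beta_3)$ of $e_{j-1}$. This
edge is interior, so $\alpha_2,\beta_1>0$. Hence $\phi_1$ and $\phi_2$ are
nonnegative multiples of $-\phi_3$. Since $\phi\geq0$ on $T_{j-1}$, we get
$\phi(a_3)>0$ from \ref{bl:chord}. As $x_3(a_3)=0$, one of $\phi_1,\phi_2$ is
positive. Thus $\phi_1,\phi_2\geq0>\phi_3$.
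\end{proof}

\section{Affine geometry of the faces}\label{s:affine}

\subsection{Frames}\label{ss:frames}

\begin{definition}
Let $F$ be a face or a triangle of $\T$. A \emph{frame} of $F$ assigns to each
side $e$ a lattice line $\lambda_e$ parallel to $e$, so that all these lines
lie in one plane $H$. Let $g_e$ be the affine function on $H$ that vanishes on
$\lambda_e$, maps $H\cap\Z^3$ onto $\Z$, and increases in the direction
pointing from $e$ into $F$. The oriented sides of $F$ add up to zero, so
$\sum_eg_e$ is constant. This integer is the \emph{degree} of the frame.
\end{definition}

\begin{block}
The sides of $F_n$ correspond to the neighbours $u$ of $n$. By
Proposition~\ref{prop:oka}(iii), a frame of $F_n$ is the same as a choice of
integers $y_n$ and $y_u$, $u\sim n$, where $H=\{\ell_n=y_n\}$ and
$g_e=\ell_u-y_u$. By Proposition~\ref{prop:oka}(iv), its degree is
\begin{equation}\label{eq:degree}
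 -E_n^2\,y_n-\sum_{u\sim n}y_u.
\end{equation}
A face with $\delta$ sides has no interior lattice points. So $\T$ cuts it
along $\delta-3$ \emph{diagonals} into $\delta-2$ triangles, whose adjacency
graph is a tree.
\end{block}

\begin{lemma}\label{lem:frames}
\begin{enumerate}[(i)]
\item The frames of degree $d$ of a triangle of $\T$ correspond bijectively to
the points $p\in\Z^3$. The line assigned to a side $[a,b]$ passes through
$p+da$ and $p+db$.
\item Fix a frame of degree $d$ of a face. Extend it by choosing, for each
diagonal, a parallel lattice line in $H$. Taking the degrees $d_T$ of the
resulting frames of the triangles gives a bijection from these extensions to
the families of integers with $\sum_Td_T=d$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The vertices $a,b,b'$ are the only lattice points of the triangle, so $b-a$
and $b'-a$ are a basis of the lattice parallel to it. The lines in these two
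directions meet in a lattice point. Call it $p+da$ and take it as the origin of
$H$. In the resulting coordinates the functions $g_e$ are $y$, $y'$ and
$d-y-y'$, and the claim follows.

(ii) A diagonal contributes opposite functions to its two triangles, so
$\sum d_T=d$. Moving its line by one lattice step transfers one unit of degree
between them. On a tree, any two families with the same sum differ by a unique
system of such transfers.
\end{proof}

\subsection{Counting lattice points in general position}

Call $\xi\in\R^3$ \emph{generic} if $\Z^3+\xi$ misses every plane spanned by
the origin and an edge of $\T$. Such vectors are dense. Fix one, and put
$N_F(\rho)=|(\Z^3+\xi)\cap\rho F|$ for all real $\rho$, including negative
ones. If $r>0$ and $rF-\xi$ lies in a lattice plane $H$, move the line of each
of its sides inwards to the nearest lattice line in $H$. We call the result the
\emph{rounded frame}.

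\begin{prop}\label{prop:count}
Let $F$ be a face, and let $d$ be the degree of the rounded frame of $rF-\xi$.
Then
\[
 d+1=N_F(r)-N_F(r-1).
\]
If $r\geq1$, this number is nonnegative. If $r<1$, at least one of $N_F(r)$ and
$N_F(r-1)$ is zero.
\end{prop}
\begin{proof}
First take a triangle $T\subset F$ with vertices $b_1,b_2,b_3$, whose rounded
frame has degree $d_T$. Write $p+\xi=\sum_j\mu_j(p)b_j$. On $H\cap\Z^3$ the
$\mu_j$ take no integer values, by genericity, and the functions of the rounded
frame are the $\lfloor\mu_j\rfloor$. These identify the lattice points of $H$
with the integer triples of sum $d_T$, and hence those of $H-b_1$ with the
triples of sum $d_T-1$. The numbers $N_T(r)$ and $N_T(r-1)$ count the lattice
points of these two planes at which the three $\mu_j$ have the same sign. For
any integer $m$, there are $(m+1)(m+2)/2$ triples of sum $m$ whose entries are
all nonnegative or all negative. Therefore $N_T(r)-N_T(r-1)=d_T+1$. Also
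$d_T>r-3$, so $d_T+1\geq0$ if $r\geq1$.

Now sum over the triangles. The numbers $N_T$ add up to $N_F$, by genericity. A
diagonal is rounded in opposite directions for its two triangles, so its two
functions add up to $-1$. As there is one more triangle than there are
diagonals, $\sum_T(d_T+1)=d+1$.

Finally, let $r<1$, and suppose that $p+\xi\in rF$ and $p'+\xi\in(r-1)F$ for
lattice points $p,p'$. Both are interior points of these polygons. So $p-p'$ is
an interior lattice point of $rF+(1-r)F=F$, contrary to \eqref{eq:qhs}.
\end{proof}

\section{Construction of sequences}\label{s:seq}

\subsection{Stages}

\begin{definition}
Fix a node $o$ of a good resolution graph, the \emph{root}. Choose a total
order on $\V$ that increases along every path starting at $o$. Call it
\emph{outward}, and call its reverse \emph{inward}. Let $Y$ be a cycle with
real coefficients. The outward (inward) \emph{stage} of $Y$ is the sequence
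from $\lceil Y\rceil$ to $\lfloor Y\rfloor+E$ that adds the $E_v$ with
$m_v(Y)\in\Z$ in the outward (inward) order.
\end{definition}

\begin{block}\label{bl:ends}
The degree of a step depends only on the relative order of adjacent vertices.
So, once $o$ is fixed, the choice of the total order does not matter.

In the outward stage from $0$ to $E$, the root has degree $0$ and the other
steps have degree $-1$, so the cost is $1$. In the inward stage from $Z_K-E$ to
$Z_K$, \eqref{eq:adj} gives degree $-2$ at the root and $-1$ elsewhere, so the
cost is $0$. In particular $h_{Z_K-E}=h_{Z_K}=p_g$, by
Lemma~\ref{lem:cost}(i).
\end{block}

\begin{lemma}\label{lem:blow}
Let $0<r<1$. The cost of the inward stage of $Y=r(Z_K-E)$ is unchanged if a
point of the exceptional divisor is blown up and the root is kept.
\end{lemma}
\begin{proof}
Let $\sigma$ be the blow-up and $E_u$ the new curve. For a cycle $Z$ of the
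stage upstairs, put $\theta_v=m_v(Z-Y)\in[0,1]$. The value $0$ means that $E_v$
is still to be added, and the value $1$ that it has been added. By
\eqref{eq:adj},
\[
 (Z,E_u)=r(2-\delta_u)-\theta_u+\sum_{v\in\V,\ v\sim u}\theta_v.
\]
This integer is $0$ or $1$. That is clear if $\delta_u=1$. If $\delta_u=2$, the
values $-1$ and $2$ would require $u$ to come before both of its neighbours or
after both, whereas it comes between them.

Adding $E_u$ lowers $(Z,E_u)$, so it happens when $(Z,E_u)=1$ and costs
nothing. Adding a neighbour raises $(Z,E_u)$, so it happens when $(Z,E_u)=0$,
that is, when $Z=\sigma^*\sigma_*Z$. Hence every step at a vertex other than
$u$ keeps its degree under $\sigma_*$. Since $\sigma_*$ preserves $Z_K-E$, the
images of these steps form an inward stage downstairs.
\end{proof}

\subsection{The cost of a stage}

For $\xi\in[0,1]^3$, put
$A_\xi(\rho)=|\{p\in\N^3\mid\ell_f(p+\xi)=\rho\}|$. This is zero for $\rho<0$.

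\begin{prop}\label{prop:stage}
On Oka's graph, let $Y=r\wt(f)-\ell(\xi)$. Consider either its outward stage,
where $r\geq0$ and $\xi\in[0,1)^3$, or its inward stage, where $r>0$ and
$\xi\in(0,1]^3$. Then
\begin{align}
 \sum_ic_i&=A_\xi(r)-A_\xi(r-1),\label{eq:up}\\
 \sum_i\max\{0,-d_i-1\}&=|\{p\in\Z^3_{>0}\mid\ell_f(p-\xi)=1-r\}|.
 \label{eq:down}
\end{align}
\end{prop}
\begin{proof}
Choose a sufficiently small vector $\eta$, interior to $C_o$ in the outward
case and to $-C_o$ in the inward case, so that $\xi'=\xi+\eta$ is generic. Then
$\xi'\in(0,1)^3$.

Consider a step of degree $d$ that adds $E_v$ to $Z$. Put $r'=r+\nu_v(\eta)>0$
and $y_u=r'w_u-\ell_u(\xi')$. For $u\in\V$ we have
\[
 y_u=m_u(Y)+w_u\big(\nu_v(\eta)-\nu_u(\eta)\big).
\]
Thus $y_v=m_v(Z)$. If $u$ is a neighbour of $v$, then by Lemma~\ref{lem:root}
the small last term is positive when $u$ comes before $v$, and negative
otherwise. So $y_u\notin\Z$ and $\lceil y_u\rceil=m_u(Z)$. For an arrowhead
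$u$ we have $-1<y_u<0$, so $\lceil y_u\rceil=0$. With
Proposition~\ref{prop:oka}(iv), this gives
\[
 d=-E_v^2\,y_v-\sum_{u\sim v}\lceil y_u\rceil
  =-\sum_{u\sim v}\big(\lceil y_u\rceil-y_u\big).
\]
If $v$ is not a node, the last sum has two terms, both in $(0,1)$. Then $d=-1$,
and the step contributes to neither formula.

If $v$ is a node, then \eqref{eq:degree} shows that $d$ is the degree of the
rounded frame of $r'F_v-\xi'$. Let $A_v^\pm(\rho)$ be the number of $p\in\Z^3$
with $p+\xi'\in\pm C_v$ and $\nu_v(p+\xi)=\rho$. Since
$\nu_v(p+\xi')-r'=\nu_v(p+\xi)-r$, Proposition~\ref{prop:count} gives
\[
 \max\{0,d+1\}=A_v^+(r)-A_v^+(r-1),\qquad\max\{0,-d-1\}=A_v^-(r-1).
\]
For a node with $m_v(Y)\notin\Z$, the three counts on the right are zero. We
may therefore sum over all nodes.

The point $p+\xi'$ lies in exactly one cone $C_v$ if $p\in\N^3$, and in none
otherwise. Only finitely many $p\in\N^3$ have $\ell_f(p+\xi)\leq r$. For these,
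the same cone contains $p+\xi$, because $\eta$ is small, and so
$\nu_v(p+\xi)=\ell_f(p+\xi)$. For the others, $\nu_v(p+\xi)>r$. Hence
$\sum_vA_v^+(\rho)=A_\xi(\rho)$ for $\rho\leq r$, which proves \eqref{eq:up}.
Likewise $-p+\xi'$ lies in one of the cones $-C_v$ exactly when
$p\in\Z^3_{>0}$, and the same argument proves \eqref{eq:down}.
\end{proof}

\section{The geometric genus and the spectrum}\label{s:pg}

\subsection{The geometric genus}

\begin{proof}[Proof of the first equality in Theorem~\ref{thm:main}, I]
We work on the minimal good resolution. If $Z_K=0$, then $p_g=h_0=0$ and the
empty sequence will do. Suppose that $Z_K\neq0$, so that $X$ is not a rational
double point. Then $Z_K\geq E$. On the minimal resolution this follows from
\ref{bl:res}, since the canonical divisor is nef and numerically nontrivial.
The minimal good resolution is reached by repeatedly blowing up singular points
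of the reduced exceptional curve. Each new coefficient of $Z_K$ is the
multiplicity of $Z_K$ at such a point minus $1$, hence positive. The graph also
has a node, for otherwise \eqref{eq:adj} and \ref{bl:res} would make $E-Z_K$
effective and nonzero. Take a node as the root.

The sequence is as follows. Go from $0$ to $E$ in the outward order. Then,
while the current cycle $Z$ is not $Z_K$, consider the vertices with
$m_v(Z)<m_v(Z_K)$ and add the $E_v$ that minimizes
\[
 \frac{m_v(Z)}{m_v(Z_K-E)}\in(0,1].
\]
In case of a tie, take the first in the inward order.

The steps with ratio $r$ form the inward stage of $r(Z_K-E)$, truncated by $E$.
By \ref{bl:ends} and Lemma~\ref{lem:cost}(ii), the passage from $0$ to $E$
costs $1$, and the steps with ratio $1$ cost nothing. Let $0<r<1$. Oka's
resolution is obtained from the minimal good one by blowing up points, and on
it $r(Z_K-E)=r\wt(f)-\ell(r\one)$. By Lemma~\ref{lem:cost}(ii),
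Lemma~\ref{lem:blow} and \eqref{eq:up}, the steps with ratio $r$ cost at most
\[
 A_{r\one}(r)=|\{p\in\N^3\mid\ell_f(\one+p/r)=1\}|.
\]
A point $p$ counted here is nonzero by \eqref{eq:qhs}, so $\ell_f(\one+\rho p)$
is strictly increasing in $\rho$. Hence $p$ is counted for only one $r$, and
$\one+p\in\Pi\setminus\{\one\}$. Moreover $\one\in\Pi$, because
$|\Pi|=h_{Z_K}\geq h_E=1$. The total cost is therefore at most $|\Pi|=p_g$. It
is at least $h_{Z_K}=p_g$ by Lemma~\ref{lem:cost}(i).
\end{proof}

\subsection{The Poincar\'e series and the spectrum}

We now work on Oka's graph $G$, with any node as the root. By
Proposition~\ref{prop:oka}(v), the graph and the cycle $\wt(x_1x_2x_3)$
determine $\wt(f)$. The two constructions below use no other data.

\begin{proof}[Proof of Theorem~\ref{thm:main}, II]
Concatenate the outward stages of $r\wt(f)$ as $r$ increases through
$[0,\infty)$. In other words, always add the $E_v$ that minimizes $m_v(Z)/w_v$,
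and break ties in the outward order. The steps in stage $r$ have $r_i=r$. The
stages with $r<1$ form a computation sequence for $\wt(f)$, of length $k$ say,
and the whole sequence is its continuation to infinity. By \eqref{eq:up} and
Lemma~\ref{lem:P},
\[
 \sum_ic_it^{r_i}=\sum_r\big(A_0(r)-A_0(r-1)\big)t^r=P^\A_X(t).
\]
Since $c_i=d_i+1+\max\{0,-d_i-1\}$, formula \eqref{eq:down} turns this into
\[
 P^\A_X(t)=\sum_{i=0}^{k-1}t^{r_i}\sum_{j\geq0}(d_{i+jk}+1)t^j
   +\sum_{p\in\Pi}t^{1-\ell_f(p)}.
\]
The number $d_{i+jk}$ is an affine function of $j$, so each inner sum is a
linear combination of $(1-t)^{-1}$ and $(1-t)^{-2}$. As $r_i<1$ for $i<k$, the
double sum has negative degree. The last sum is therefore the polynomial part,
and Proposition~\ref{prop:saito} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, III]
Concatenate the inward stages of $r\wt(f)-\ell(\one)$ for $0<r<1$. They lead
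from $E-\ell(\one)\leq0$ to $Z_K-E$, and the steps in stage $r$ have $r_i=r$.
Continue to $x(Z_K-E)$ at no cost, by Lemma~\ref{lem:x}. By \eqref{eq:up},
\eqref{eq:qhs} and Proposition~\ref{prop:saito},
\[
 \sum_ic_it^{r_i-1}=\sum_{0<r<1}A_{\one}(r)t^{r-1}=\Sp_{\leq0}(f,0).
\]
In particular, the total cost is $p_g$. Now truncate by $0$. This gives a
computation sequence for $\max\{0,x(Z_K-E)\}$, which costs at least
$h_{Z_K-E}=p_g$ by Lemma~\ref{lem:cost}(i) and \ref{bl:ends}. By
Lemma~\ref{lem:cost}(ii), the deleted steps must have had cost zero, and the
others keep both $c_i$ and $r_i$. So the formula still holds.
\end{proof}

\section{The Seiberg--Witten invariant}\label{s:SW}

By Propositions \ref{prop:sw} and \ref{prop:saito}, the following result gives
the second equality in part I, and so completes the proof of
Theorem~\ref{thm:main}.

\begin{thm}\label{thm:q}
On Oka's graph, $q_{Z_K}=|\Pi|$.
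\end{thm}

\subsection{Configurations of lines}

\begin{definition}
A \emph{configuration} assigns to each edge $e$ of $\T$ a lattice line
$\lambda_e$ parallel to $e$, subject to two conditions.
\begin{enumerate}
\item[(C1)] For each triangle $T$, the lines of its sides form a frame of
degree $\eps_T\in\{0,1\}$.
\item[(C2)] If $e\subset\{x_i=0\}$, then $x_i>0$ on $\lambda_e$.
\end{enumerate}
Its \emph{sign} is $\prod_T(-1)^{\eps_T}$. The \emph{level} of $T$ is the value
of $\nu_T$ on the plane of its frame. The configuration is \emph{low} if some
triangle has level at most $1$.
\end{definition}

\begin{lemma}\label{lem:conf}
There are finitely many low configurations, and the sum of their signs is
$q_{Z_K}$.
\end{lemma}
\begin{proof}
The factors of $z_l$ in \eqref{eq:z} at the vertices outside $\Nd$ have product
$1$ if
\begin{equation}\label{eq:supp}
 (l,E_v)=0\ \text{ for }\delta_v=2,\qquad(l,E_v)\leq0\ \text{ for }\delta_v=1,
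\end{equation}
and product $0$ otherwise. Put $y_v=m_v(l)+\ell_v(\one)$ for $v\in\V$, and
$y_u=1-(l,E_v)$ for an arrowhead $u$ attached to $v$. Then \eqref{eq:supp} says
that $y$ is positive at the arrowheads, and that at each $v\in\V\setminus\Nd$
it satisfies the same relation as the forms in
Proposition~\ref{prop:oka}(iv). By Proposition~\ref{prop:oka}(iii), an integral
solution of these relations on the bamboo of $e$ consists of the values of the
forms $\ell_v$ on a unique lattice line $\lambda_e$ parallel to $e$.

So the cycles satisfying \eqref{eq:supp} correspond bijectively to the families
of lines, indexed by the sides of the faces, that satisfy (C2) and form a frame
of each face. By \eqref{eq:degree}, the frame of $F_n$ has degree $d=-(l,E_n)$.
By Lemma~\ref{lem:frames}(ii), the factor $[t^d](1-t)^{\delta_n-2}$ is the
signed number of its extensions with all degrees in $\{0,1\}$. Thus $l$ gives
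rise to $|z_l|$ configurations, each with the sign of $z_l$.

Finally, $l\geq Z_K$ means that $y_v>w_v$ for all $v\in\V$, by
Proposition~\ref{prop:oka}(v). On the bamboo of $e$, the number $y_v-w_v$ is the
value of $\ell_v$ on a vector from $e$ to $\lambda_e$. It is positive throughout
if it is positive at both ends, and it is always positive at an arrowhead. So
it suffices to test the nodes, where the condition says that all levels exceed
$1$.
\end{proof}

\subsection{Cancellation along the arms}

\begin{block}
We use the notation of \ref{bl:arms} for arm $3$. Call a point \emph{good} for
this arm if it is a lattice point with $x_1>0$ and $x_2>0$. Call a line good if
it contains a good point. Given a configuration, write
$\lambda_j=\lambda_{e_j}$. By the description of $e_s$, condition (C2) for that
edge says exactly that $\lambda_s$ is good.

For $1\leq j\leq s$, let $p_j$ be the lattice point where $\lambda_{j-1}$ and
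$\lambda_j$ meet. The triangle $T_j$ has two vertices $a,a'$ of colour $i$ and
one vertex $b$ of colour $i'$, where $\{i,i'\}=\{1,2\}$. Note that $x_i(b)>0$,
as $T_j$ does not lie in a coordinate plane. By Lemma~\ref{lem:frames}(i), the
line of the boundary edge $[a,a']$ passes through $p_j+\eps_{T_j}(a-b)$. So
(C2) for this edge reads
\begin{equation}\label{eq:leg}
 x_i(p_j)>\eps_{T_j}\,x_i(b).
\end{equation}
We call the configuration \emph{reduced} if $x_i(p_j)\leq x_i(b)$ for every
triangle of every arm. Then \eqref{eq:leg} forces $\eps_{T_j}=0$.
\end{block}

\begin{lemma}\label{lem:reduced}
The signs of the low configurations that are not reduced add up to zero. The
reduced configurations correspond bijectively to the frames of $T_0$ of degree
$0$ or $1$ whose three lines are good for their respective arms. In a reduced
configuration, all points $p_j$ are good.
\end{lemma}
\begin{proof}
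If $x_i(p_j)>x_i(b)$, both values of $\eps_{T_j}$ satisfy \eqref{eq:leg}.
Exchanging them moves only the line of $[a,a']$. It changes the sign and
preserves all levels and all the points $p_j$. Doing this at the first such
triangle, in some fixed order, is an involution. This proves the first claim.

In a reduced configuration, $0<x_i(p_j)\leq x_i(b)$. The lines $\lambda_{j-1}$
and $\lambda_j$ have primitive directions $b-a$ and $b-a'$, in some order. A
step in either direction raises $x_i$ by $x_i(b)$ and does not raise $x_{i'}$.
So on each of the two lines, $p_j$ is the first lattice point with $x_i>0$, and
it maximizes $x_{i'}$ among such points. Therefore
\[
 \lambda_{j-1}\text{ is good}\iff p_j\text{ is good}\iff
 \lambda_j\text{ is good}.
\]
Conversely, start from any lattice line $\lambda_0$ parallel to $e_0$. This
description determines $p_1$, hence the other two lines of $T_1$, which pass
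through $p_1$, and so on along the arm. All conditions on the arm then hold,
except possibly that $\lambda_s$ be good. By the equivalences above, that holds
exactly when $\lambda_0$ is good.
\end{proof}

\begin{lemma}\label{lem:levels}
In a reduced configuration, let $p_0$ be any good point of $\lambda_0$. The
triangles $T_0,\dots,T_s$ all have level greater than $1$ if and only if
$\nu_j(p_0)>1$ for $0\leq j\leq s$.
\end{lemma}
\begin{proof}
Call a point \emph{$j$-high} if $\nu_j,\dots,\nu_s$ all exceed $1$ there. We
claim that if one good point of $\lambda_j$ is $j$-high, then so is any other
good point $p$ of $\lambda_j$. Write $e_j=[a,b]$, with $a$ of colour $1$ and
$b$ of colour $2$. By convexity, $p$ is one of two consecutive good points
$p'+a$ and $p'+b$. Then $p'$ is good, because $x_1(a)=x_2(b)=0$. Since $\nu_j$
is constant on $\lambda_j$, we have $\nu_j(p')=\nu_j(p)-1>0$. It follows that
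$\nu_m(p')>0$ for all $m\geq j$: this is obvious if $x_3(p')>0$, and is given by
Lemma~\ref{lem:mono} otherwise. Hence $\nu_m(p)\geq\nu_m(p')+1>1$, as claimed.

For $0\leq j<s$, both $p_j$ and $p_{j+1}$ are good points of $\lambda_j$. So
$p_j$ is $j$-high if and only if $T_j$ has level greater than $1$ and $p_{j+1}$
is $(j+1)$-high. The level of $T_s$ is $\nu_s(p_s)$, and the lemma follows by
induction.
\end{proof}

\subsection{Cancellation at the central triangle}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
By Lemma~\ref{lem:frames}(i), a frame of $T_0$ of degree $\eps\in\{0,1\}$ has
corners $p+\eps a_1$, $p+\eps a_2$, $p+\eps a_3$ for a unique $p\in\Z^3$. Call
$(p,\eps)$ \emph{admissible} if the three lines are good. By Lemmas
\ref{lem:conf} and \ref{lem:reduced}, $q_{Z_K}$ is the sum of $(-1)^\eps$ over
the admissible pairs whose reduced configuration is low.

For any pair $(p,\eps)$, the line $\lambda_0$ of arm $3$ satisfies
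\begin{equation}\label{eq:andor}
 x_1(p)>0\text{ and }x_2(p)>0\ \Longrightarrow\ \lambda_0\text{ is good}
 \ \Longrightarrow\ x_1(p)>0\text{ or }x_2(p)>0.
\end{equation}
For the first implication, use the point $p+\eps a_1$. For the second, write
the lattice points of $\lambda_0$ as $p+ma_1+m'a_2$ with integers
$m+m'=\eps\leq1$. If $m'\leq0$, such a point has $x_1\leq x_1(p)$. Otherwise
$m\leq0$, and it has $x_2\leq x_2(p)$.

Applying \eqref{eq:andor} to all three arms, we see that in an admissible pair
at most one coordinate of $p$ is nonpositive.

\emph{The pairs with a nonpositive coordinate cancel.} By symmetry, consider an
admissible pair with $x_3(p)\leq0$. Define $(p',\eps')$ by
\[
 \eps'=1-\eps,\qquad p'+\eps'a_3=p+\eps a_3.
\]
The lines of arms $1$ and $2$ pass through this common corner, so they are
unchanged and still good. Since $x_3(p')=x_3(p)\leq0$, the second implication
in \eqref{eq:andor} for these two arms gives $x_2(p')>0$ and $x_1(p')>0$. By
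the first implication, $(p',\eps')$ is admissible. We have thus defined a sign
reversing involution on the admissible pairs with $x_3(p)\leq0$.

It preserves the levels of $T_0$ and of the triangles of arms $1$ and $2$.
These levels alone decide whether the configuration is low. Indeed, at the good
point $p_0=p+\eps a_1$ of $\lambda_0$, Lemma~\ref{lem:mono} gives
\[
 \nu_j(p_0)\geq\nu_j(p)+\eps\geq\nu_0(p)+\eps=\nu_0(p_0).
\]
So, by Lemma~\ref{lem:levels}, all levels in arm $3$ exceed $1$ whenever that
of $T_0$ does. The involution therefore preserves lowness.

\emph{The remaining pairs give $\Pi$.} If $p\in\Z^3_{>0}$, then both $(p,0)$
and $(p,1)$ are admissible, and their corners are good for every arm. We have
$\nu_T(p+a_i)>1$ for all $T$ and $i$, so $(p,1)$ is not low, by
Lemma~\ref{lem:levels}. By the same lemma, $(p,0)$ is low exactly when
$\nu_T(p)\leq1$ for some $T$, that is, when $p\in\Pi$. Hence $q_{Z_K}=|\Pi|$.
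\end{proof}

\end{document}
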